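\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Elliptic ensemble and \MakeLowercase{$e$}-P$\bigl(E_8^{(1)}/A_0^{(1)}\bigr)$ discrete Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a vertical slice of the elliptically weighted lozenge tilings of a hexagon. Its one-interval gap probabilities are given by a product formula in a solution of Sakai's elliptic Painlev\'e equation, with explicit parameters and initial values. No genericity is assumed. The probability of an arbitrary gap is computed by a recursion whose size does not depend on the number of particles and which never divides by zero. The $q$-Racah ensemble and its equation of type $E_7^{(1)}$ are a limiting case. For real parameters we also locate the frozen boundary on the slice and prove that the gap probabilities converge to the Tracy--Widom distribution.
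\end{abstract}

\maketitle

\section{Introduction}

Borodin and Boyarchenko \cite{BB} showed that the gap probabilities of many discrete orthogonal polynomial ensembles obey discrete Painlev\'e equations. This correspondence was carried up Sakai's degeneration scheme \cite{Sa} by Arinkin and Borodin \cite{AB} for the Hahn ensemble, by Knizel \cite{Kn} for the $q$-Hahn ensemble, and by Dzhamay and Knizel \cite{DK} for the $q$-Racah ensemble. The last paper identifies an isomonodromic step with the $q$-P$(E_7^{(1)}/A_1^{(1)})$ equation for generic parameters, and obtains the gap probabilities from a further recursion for auxiliary vectors. It also predicts Painlev\'e transcendents in the fluctuations of the frozen boundary of the related tiling model. The recent table of known cases in \cite{Ki} ends at this level. Gap recurrences for symmetric $d$-connections, the additive counterpart of that setting, are the subject of \cite{Se}.

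The $q$-Racah ensemble is a degeneration of the elliptic ensemble of Borodin, Gorin and Rains \cite{BGR}. Likewise, $q$-P$(E_7^{(1)}/A_1^{(1)})$ is a degeneration of the elliptic Painlev\'e equation, which sits at the top of Sakai's scheme. The aim of this paper is to connect these two top objects explicitly.

\subsection{The elliptic tiling model}

Fix $|p|<1$ and let $\theta(x)=\prod_{i\ge0}(1-p^ix)(1-p^{i+1}/x)$; several arguments denote a product. A lozenge tiling of a hexagon with sides $N,S,T-S$ is a family of $N$ non-intersecting paths from $(0,x)$ to $(T,x+S)$, $0\le x<N$, with steps $(1,0)$ and $(1,1)$. Each unvisited site $(t,x)$ carries a horizontal lozenge. Following \cite{BGR,Be}, we give it the weight
\begin{equation}\label{loz}
\frac{q^{j}\,\theta(q^{2j-S-1}\mu_1\mu_2)}{\theta(q^{j-3t/2-S-1}\mu_1,\,q^{j-3t/2-S}\mu_1,\,q^{j+3t/2-1}\mu_2,\,q^{j+3t/2}\mu_2)},\qquad j=x-t/2 .
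\end{equation}

We use additive notation. Let $q=e^{2\delta}$, $\delta=2\eta$, and
\[
[z]=\sinh z\prod_{i\ge1}\frac{(1-p^ie^{2z})(1-p^ie^{-2z})}{(1-p^i)^2},\qquad \br{x,y}=[x+y][x-y].
\]
The rational case $[z]=z$ is also allowed. We write $\Omega$ for the zero set of $[z]$.

For parameters with $\sum_{i=0}^5\alpha_i=(3-2N)\delta$, the \emph{elliptic ensemble} $\mathcal E(\alpha_0,\dots,\alpha_5)$ is the law of $N$ particles on the nodes $z_x=\alpha_0+x\delta$, $0\le x\le M$, proportional to
\begin{equation}\label{ens}
\prod_{i<j}\br{z_{x_j},z_{x_i}}^2\prod_i w(x_i),\qquad
\frac{w(x+1)}{w(x)}=\frac{[2z_{x+1}]}{[2z_x]}\prod_{i=0}^5\frac{[z_x+\alpha_i]}{[z_{x+1}-\alpha_i]} .
\end{equation}
The paths meet each vertical line in such an ensemble (Section~\ref{sec:til}).

It turns out to be simpler to treat two neighbouring slices together, on one interleaved lattice. Take parameters with $\sum_{i=0}^2(a_i+b_i)=(3-4N)\eta$, and put
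\[
\varphi_0(z)=\prod_{i=0}^2[z+a_i],\qquad \varphi_1(z)=\prod_{i=0}^2[z+b_i],\qquad \varphi_k=\varphi_{k\bmod 2},\qquad u_j=a_0+j\eta .
\]
For $0\le j\le K$, where $K\ge 2N+2$, define weights by
\begin{equation}\label{pearson}
r_0=1,\qquad r_{j+1}\,\varphi_{j+1}(-u_{j+1})=r_j\,\varphi_j(u_j),\qquad w_j=[2u_j]\,r_j .
\end{equation}
For a set $I$ of indices of one parity, let $\Delta_I=\prod_{i,j\in I,\ i>j}\br{u_i,u_j}$ and $w_I=\prod_{j\in I}w_j$. The weights $\Delta_I^2w_I$, $|I|=N$, define the \emph{even} and the \emph{odd} ensemble. By \eqref{pearson}, these are
\[
\mathcal E(a_0,a_1,a_2,b_0+\eta,b_1+\eta,b_2+\eta)\quad\text{and}\quad \mathcal E(a_0+\eta,a_1+\eta,a_2+\eta,b_0,b_1,b_2).
\]

\begin{assumption}\label{ass}
No factor in \eqref{pearson} vanishes for $w_0,\dots,w_K$. Moreover $w_j=w_j'w_j''$, where for each parity the arguments of $\Delta_Iw'_I$ and $\Delta_Iw''_I$ do not depend on the $N$-element set $I$.
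\end{assumption}

This holds whenever all tilings have positive probability (Section~\ref{sec:til}), and we assume it in Sections 2--5. The \emph{gap probability} $D_k$, $2N\le k\le K+2$, is the probability that all particles of the ensemble with the parity of $k$ have index less than $k$.

\subsection{Gap probabilities and Painlev\'e equations}

Put $v=-a_0-a_1-a_2-N\delta$ and
\[
(v_1,\dots,v_8)=(-a_0,\,-a_1,\,-a_2,\,b_0-\eta,\,b_1-\eta,\,b_2-\eta,\,v,\,v+\delta),
\]
\[
c_k=-u_k\ \ (k\text{ even}),\qquad c_k=u_{k+1}\ \ (k\text{ odd}),\qquad \kappa_k=v+c_k .
\]

\begin{theorem}\label{thm:main}
Let $p\ne0$. For $2N-1\le k\le K-1$, formula \eqref{F} below defines functions $G_k(z)\propto[z-\lambda_k][z-\lambda_k']$, with $\lambda_k+\lambda_k'=\kappa_k$, such that the following holds for $2N\le k\le K-2$.
\begin{enumerate}
\item[(i)] They solve the elliptic Painlev\'e equation
\begin{equation}\label{eP}
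\frac{G_{k-1}(\lambda_k)\,G_{k+1}(\lambda_k)}{G_{k-1}(\lambda'_k)\,G_{k+1}(\lambda'_k)}=\prod_{i=1}^8\frac{[\lambda_k-v_i]}{[\lambda_k'-v_i]} .
\end{equation}
\item[(ii)] The gap probabilities satisfy
\begin{equation}\label{gap}
\frac{D_{k+3}D_k}{D_{k+2}D_{k+1}}=\frac{E_k(-c_k)}{E_k(\lambda_k)},\qquad
E_k(z)=\frac{[z-c_k][z-c_k+\delta]\,G_{k-1}(z)\,G_{k+1}(z)}{\prod_{i=1}^6[z-v_i]} .
\end{equation}
\item[(iii)] The initial values are $G_{2N-1}(z)\propto[z+a_1][z+a_2]$ and $G_{2N}$, which is given by sums of at most $N$ products.
\end{enumerate}
Equations \eqref{eP} and \eqref{gap} are read with denominators cleared. Under the sign conditions of Proposition~\ref{prop:reg}, no factor in them vanishes.
\end{theorem}

Multiplying \eqref{gap} for $k$ and $k+1$ gives the second ratio $D_{k+4}D_k/D_{k+2}^2$ on a single slice. The next theorem covers arbitrary gaps, and it needs no sign conditions.

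\begin{theorem}\label{thm:alg}
Let $\xi_0,\dots,\xi_K\ge0$, and let $m$ be the number of $j$ with $\xi_j\ne\xi_{j+1}$. Suppose that each parity has at least $N$ indices $j\le K-2$ with $\xi_j>0$. Then the expectations of $\prod_{j\in I}\xi_j$ in both ensembles are computed by the explicit recursion \eqref{s1}--\eqref{s4}. For every $N$, its state consists of five numbers and three functions, each lying in a space of dimension at most $m+2$. No step divides by zero.
\end{theorem}

Between the jumps of $\xi$, the recursion reduces to a system of elliptic Garnier type and \eqref{gap} keeps its form (Theorem~\ref{thm:gar}).

Our last result confirms the prediction of \cite{DK} on a slice of the elliptic model. Fix $0<p<1$ and put $\varpi=\frac12\log p$. Consider \eqref{ens} on a full slice, so that $\alpha_0+\alpha_1=-M\delta$, with real parameters $\alpha_i=\bar\alpha_i+O(\delta)$ and $\delta\downarrow0$. The nodes fill $J=[\bar\alpha_0,-\bar\alpha_1]$, and $N\delta\to n=-\frac12\sum\bar\alpha_i$. Let $\Psi(z)=\prod_{i}[z+\bar\alpha_i]$. We assume that $0<n<|J|$ and
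\begin{equation}\label{real}
[2z]\prod_{i=2}^5\br{z,\bar\alpha_i}\ne0\ \text{ on }J,\qquad [2\bar\alpha_5]\neq0,\qquad \Psi(z)\Psi(-z)>0\ \text{ inside }J .
\end{equation}
Let $R$ be the unique linear combination of products of three factors $\br{z,\cdot}$ with
\[
R(\omega)=2\Psi(\omega)\quad(\omega=0,\tfrac{\pi i}2),\qquad R(\omega)=2e^{-2n}\Psi(\omega)\quad(\omega=\tfrac\varpi2,\tfrac{\varpi+\pi i}2),
\]
and put
\[
\chi(z)=\frac{R(z)}{2\Psi(z)}\sqrt{\frac{\Psi(z)}{\Psi(-z)}} .
\]
If $R(-\bar\alpha_1)\neq0$, the real function $\chi$ tends to $\pm\infty$ at the top of $J$.

\begin{theorem}\label{thm:TW}
Suppose that $\chi\to+\infty$ at the top of $J$. Then $\chi(z)=1$ has a largest solution $z_*$ in $J$, and $\chi'(z_*)>0$. The position $z_{\max}$ of the top particle satisfies
\[
\operatorname{Prob}\Bigl(z_{\max}\le z_*+s\,\delta^{2/3}\,(2\chi'(z_*))^{-1/3}\Bigr)\longrightarrow F_{\mathrm{GUE}}(s),\qquad s\in\mathbb R,
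\]
where $F_{\mathrm{GUE}}$ is the Tracy--Widom distribution \cite{TW}. If $\chi\to-\infty$, the same holds for the top hole, with $-\chi$ in place of $\chi$.
\end{theorem}

Conditions \eqref{real} hold, for instance, on every slice macroscopically away from the vertices of the hexagon when $\mu_1,\mu_2>0$ are generic and $\delta N,\delta T$ are small enough. We do not treat slices through a vertex, the case $R(-\bar\alpha_1)=0$, or joint limits on several slices.

The closest earlier work at the elliptic level is that of Rains. He proved that an eight-parameter elliptic Selberg integral is a tau function of the elliptic Painlev\'e equation \cite{R1}, and he built the linear problem from biorthogonal functions and their Cauchy transforms \cite{R2}. Our truncated sums are discrete analogues of his integrals, so the \emph{type} of equation in Theorem~\ref{thm:main} is the one his results lead one to expect. Deriving the factorized equation from Casorati determinants is the method of Noumi, Tsujimoto and Yamada \cite{NTY,Y}. What we add is the closed recursion in the position of the gap, the formula \eqref{gap}, the passage across the endpoints of several intervals, and the removal of genericity.

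Tracy--Widom limits are known for uniform tilings \cite{BKMM}, and edge limits for a class of chains that includes $q$-Racah weighted tilings are studied in \cite{HXX}. Betea \cite{Be} left the asymptotics of the elliptic model open. We follow the idea of Borodin and Olshanski \cite{BO} of writing the correlation kernel as a spectral projection. The operator that does this here is a special case of van Diejen's operator \cite{vD}.

\section{The Elliptic Ensemble}

\subsection{Theta functions}

We have $[z]=z+O(z^3)$. For $p\neq0$ we have $\Omega=\pi i\mathbb Z+\varpi\mathbb Z$, where $e^{2\varpi}=p$, and
\begin{equation}\label{qp}
[z+\pi i]=-[z],\qquad [z+\varpi]=-e^{-2z-\varpi}[z].
\end{equation}
A quotient $\prod_{i\le d+e}[z-x_i]/\prod_{i\le e}[z-y_i]$ has \emph{type} $(d,\sum x_i-\sum y_i)$, and so does any linear combination of quotients of that type. Let $\Theta_d(\kappa)$ be the space of entire functions of type $(d,\kappa)$. We use the following standard facts.
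\begin{itemize}
\item $\Theta_0(0)=\mathbb C$, and $\dim\Theta_d(\kappa)=d$ for $d\ge1$.
\item If $p\ne0$, each element of $\Theta_d(\kappa)$ is a multiple of some $\prod_{i\le d}[z-x_i]$ with $\sum x_i=\kappa$. The function $[2z]$ has type $(4,0)$.
\item The even functions in $\Theta_{2d}(0)$ form a space $V_d$ of dimension $d+1$, spanned by products of $d$ factors $\br{z,\cdot}$. In particular $\Theta_2(0)=V_1$.
\item The product $\prod_{i<j}\br{z_j,z_i}$ in $N$ variables is a constant multiple of $\det[f_i(z_j)]$, where $(f_i)$ is a basis of $V_{N-1}$.
\end{itemize}

\subsection{Connection with tilings}\label{sec:til}

We recall the following from \cite[\S10]{BGR} and \cite[\S3]{Be}. On the vertical line $t$ the paths have the law \eqref{ens}, where the $e^{2\alpha_i}$ are the numbers
\begin{align*}
\mathsf A&=q^{\frac{1+t+S}2-T}\sqrt{\mu_1\mu_2},& \mathsf B&=q^{\frac{1+t+S}2+T}\sqrt{\mu_2/\mu_1},& \mathsf C&=q^{\frac{1+t-S}2-N}/\sqrt{\mu_1\mu_2},\\
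\mathsf F&=q^{\frac{1-t-S}2}\sqrt{\mu_1\mu_2},& \mathsf E&=q^{\frac{1-t-S}2}\sqrt{\mu_1/\mu_2},& \mathsf D&=q^{\frac{1-t+S}2-N}/\sqrt{\mu_1\mu_2}.
\end{align*}
Here $e^{2\alpha_0}$ is $\mathsf F$ if $t+S\le T$ and $\mathsf A$ otherwise, and nodes are counted from the bottom of the slice. Moreover, given the particles $I$ on the line, the total weight of the tilings on either side of it is a constant times $\Delta_I$ times a product of one-particle factors.

Take $e^{2a_i}=\mathsf F,\mathsf E,\mathsf D$ in the first case, and $e^{2a_i}=\mathsf A,\mathsf B,\mathsf C$ in the second. Then the even ensemble is the slice $t$, and the odd ensemble is the slice $t-1$ or $t+1$, respectively.

Suppose that all tilings have positive probability. Then the ratio of the weights \eqref{loz} at vertically adjacent sites is positive. After rescaling the weights on each vertical line, we may therefore take them all positive. Splitting a tiling into its left and right parts now gives the factorization in Assumption~\ref{ass}.

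\subsection{Discrete Riemann--Hilbert data}

Fix $\xi_0,\dots,\xi_K\ge0$; Theorem~\ref{thm:main} is the case $\xi\equiv1$. Below, $\equiv$ between indices means equal parity. By Assumption~\ref{ass}, $[2u_j]\ne0$ for $0\le j\le K$, and $[j\eta]\neq0$ for even $j$ with $2\le j\le K$. So for each parity the points $\pm u_j$ are distinct modulo $\Omega$.

In the following sums $I$ runs over subsets of $\{0\le j<k:\ j\equiv k\}$, and $\mu_I=\Delta_I^2\,\xi_Iw_I$. Put
\[
\tau_k=\sum_{|I|=N}\mu_I,\qquad
y_k(z)=\sum_{|I|=N-1}\mu_I\prod_{j\in I}\br{u_k,u_j}\br{z,u_j},\qquad
\hat y_k(z)=\sum_{|I|=N}\mu_I\prod_{j\in I}\frac{\br{u_k,u_j}}{\br{z,u_j}},
\]
and $\sigma_k=y_k(u_{k+2})$. For $\xi\equiv1$, $D_k$ equals $\tau_k$ divided by a constant that depends only on the parity of $k$. The functions $y_k$ and $\hat y_k$ are even, of types $(2N-2,0)$ and $(-2N,0)$. Directly from the definitions,
\begin{gather}
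\hat y_k(u_k)=\tau_k,\qquad \tau_{k+2}=\tau_k+\xi_kw_ky_k(u_k),\qquad y_{k+2}(u_k)=\sigma_k,\label{basic}\\
\Res_{z=\pm u_j}\hat y_k(z)=\pm\,\xi_jr_j\br{u_k,u_j}\,y_k(u_j)\qquad(j<k,\ j\equiv k).\label{res}
\end{gather}

\begin{lemma}\label{lem:pos}
We have $\tau_k\ne0$ if and only if $\xi_j>0$ for at least $N$ indices $j<k$, $j\equiv k$. If $k\le K-2$ and $\tau_{k+2}\ne0$, then $\sigma_k\neq0$.
\end{lemma}

\begin{proof}
By Assumption~\ref{ass}, the nonzero terms of $\tau_k$ have a common argument. The same is true for
\[
w_k'w_{k+2}''\,\sigma_k=\sum_{|I|=N-1}\xi_I\bigl(\Delta_{I\cup\{k\}}w'_{I\cup\{k\}}\bigr)\bigl(\Delta_{I\cup\{k+2\}}w''_{I\cup\{k+2\}}\bigr),
\]
and this sum has a nonzero term if $\tau_{k+2}\ne0$.
\end{proof}

Let $k_0$ be the least $k$ with $\tau_k\tau_{k+1}\neq0$. Thus $k_0=2N$ for $\xi\equiv1$.

\begin{lemma}\label{lem:same}
For $0\le k\le K-2$,
\[
\br{u_{k+2},z}\,y_{k+2}\hat y_k-\br{u_k,z}\,y_k\hat y_{k+2}=W_k:=[2u_{k+1}][\delta]\,\sigma_k\tau_{k+2}.
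\]
For $2\le k\le K-2$, the function
\[
L_k(z)=\br{u_k,z}\bigl(\br{u_{k+2},z}\,y_{k+2}\hat y_{k-2}-\br{u_{k-2},z}\,y_{k-2}\hat y_{k+2}\bigr)
\]
lies in $V_1$, and $\tau_k\tau_{k+2}L_k(u_k)=-\xi_kw_kW_{k-2}W_k$.
\end{lemma}

\begin{proof}
In both expressions the poles common to the two terms cancel by \eqref{res}. The remaining poles are removed by the factors $\br{u_k,z}$ and $\br{u_{k-2},z}$. The types are $(0,0)$ and $(2,0)$. Evaluating the first expression at $u_{k+2}$ gives $W_k$, since $\br{u_{k+2},u_k}=[2u_{k+1}][\delta]$. Finally, \eqref{basic} and \eqref{res} give $L_k(u_k)=-\xi_kw_k\br{u_k,u_{k-2}}\br{u_{k+2},u_k}\sigma_{k-2}\sigma_k$.
\end{proof}

\subsection{The connection between the two slices}

Let $z^*=-z-\eta$, so that $u_j^*=-u_{j+1}$. For $0\le k\le K-1$ define
\begin{equation}\label{F}
F_k(z)=\varphi_k(z)[z+u_{k+2}]\,\hat y_k(z)\,y_{k+1}(z^*)-\varphi_{k+1}(z^*)[z+u_k]\,y_k(z)\,\hat y_{k+1}(z^*).
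\end{equation}
Put $G_k(z)=F_k(z)$ for even $k$ and $G_k(z)=F_k(z^*)$ for odd $k$.

\begin{proposition}\label{prop:F}
The function $G_k$ has type $(2,\kappa_k)$. Modulo $\Omega$, it has at most simple poles at the points $-c_j$ with $0\le j\le k-2$ and $\xi_j\ne\xi_{j+1}$, and no other poles. Moreover,
\begin{align}
F_k(-u_{k+2})&=[\delta]\,\varphi_{k+1}(u_{k+1})\,\sigma_k\tau_{k+1}&&(k\le K-2),\label{v1}\\
F_k(-u_k)&=[\delta]\,\varphi_k(-u_k)\,\sigma_{k-1}\bigl(\tau_k+\xi_{k-1}w_ky_k(u_k)\bigr)&&(k\ge1),\label{v2}\\
r_{k+1}F_k(u_k)&=\varphi_k(u_k)\bigl(\tau_kw_{k+1}y_{k+1}(u_{k+1})-\tau_{k+1}w_ky_k(u_k)\bigr).\label{v3}
\end{align}
In particular, $F_k\not\equiv0$ for $k_0-1\le k\le K-1$, provided $k_0\le K-1$.
\end{proposition}

\begin{proof}
Let $A_k$ be the sum of the three parameters of $\varphi_k$. The terms of \eqref{F} have types
\[
(2,\,-A_k-u_k-2N\eta)\quad\text{and}\quad(2,\,A_{k+1}-3\eta-u_k+2N\eta).
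\]
These agree because $A_k+A_{k+1}=(3-4N)\eta$. Since $z\mapsto z^*$ changes type $(2,\kappa)$ into $(2,-\kappa-2\eta)$, the type of $G_k$ is $(2,\kappa_k)$.

The possible poles of $F_k$ are simple and are indexed by $-1\le j\le k-1$. They lie at $u_j$ if $j\equiv k$ and at $u_j^*$ otherwise, which is $-c_j$ in the variable of $G_k$. For $j=-1$ only one term has a pole, and it is removed by $\varphi_0(-u_0)=0$. For $j=k-1$ only the second term has one, and it is removed by $[z+u_k]$.

Let $0\le j\le k-2$. If $j\equiv k$, then $\br{u_{k+1},u_{j+1}}=[u_{k+2}+u_j][u_k-u_j]$, and by \eqref{res} the residue is
\[
\br{u_k,u_j}[u_{k+2}+u_j]\,y_k(u_j)y_{k+1}(u_{j+1})\bigl(\xi_jr_j\varphi_j(u_j)-\xi_{j+1}r_{j+1}\varphi_{j+1}(-u_{j+1})\bigr).
\]
If $j\not\equiv k$, the residue is $\br{u_{k+1},u_j}[u_k-u_{j+1}]\,y_k(u_{j+1})y_{k+1}(u_j)$ times the same bracket. By \eqref{pearson} the bracket vanishes when $\xi_j=\xi_{j+1}$.

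Formulas \eqref{v1} and \eqref{v3} follow by substitution, using \eqref{basic} and \eqref{pearson}. At $z=-u_k$ the first term of \eqref{F} equals $[\delta]\varphi_k(-u_k)\tau_k\sigma_{k-1}$. By \eqref{res}, the second contributes $\varphi_{k-1}(u_{k-1})\,y_k(u_k)\,\xi_{k-1}r_{k-1}[2u_k][\delta]\sigma_{k-1}$. With \eqref{pearson} this gives \eqref{v2}.

The last claim follows from Lemma~\ref{lem:pos} and \eqref{v1}. For $k=K-1$ use \eqref{v2} instead; its bracket is $\tau_{k+2}$ with $\xi_k$ replaced by $\xi_{k-1}$.
\end{proof}

\subsection{Initial conditions}\label{sec:init}

Write $e_j=[u_j-z]$ and $f_j=[u_j+z]$, so that $\br{u_j,z}=e_jf_j$ and $\br{u_j,z^*}=e_{j-1}f_{j+1}$. Let $\xi\equiv1$. Then $\hat y_{2N-1}=0$, while $y_{2N-1}$ and $\hat y_{2N}$ are single products. Hence
\[
G_{2N-1}(z)\propto\varphi_0(z)\,e_{2N-2}\,\frac{\prod_{i=0}^{N-2}e_{2i}f_{2i+2}}{\prod_{i=0}^{N-1}e_{2i}f_{2i}}=[z+a_1][z+a_2].
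\]
In $G_{2N}$, the functions $\hat y_{2N}$ and $\hat y_{2N+1}$ are single products, while $y_{2N}$ and $y_{2N+1}$ have $N$ terms each. This proves Theorem~\ref{thm:main}(iii).

\subsection{The Lax pair}

Fix $k$ with $2\le k\le K-2$. For $|l-k|\le2$ define vectors
\[
Y_l=\Bigl(y_l(x),\ \frac{\varphi_l(x)\,\hat y_l(x)}{\br{u_l,x}}\Bigr),\qquad\text{where } x=z \text{ if } l\equiv k,\text{ and } x=z^*\text{ otherwise.}
\]
Write $(l,l')=\det(Y_l,Y_{l'})$. By \eqref{F} and Lemma~\ref{lem:same}, for $l\in\{k-2,k\}$ we have
\begin{gather*}
(l+1,l)=\frac{F_l(z)}{e_lf_lf_{l+2}},\qquad (l+2,l+1)=\frac{F_{l+1}(z^*)}{e_le_{l+2}f_{l+2}},\qquad (l+2,l)=\frac{\varphi_k(z)W_l}{e_lf_le_{l+2}f_{l+2}},\\
(k+1,k-1)=\frac{\varphi_{k+1}(z^*)W_{k-1}}{e_{k-2}e_kf_kf_{k+2}},\qquad (k+2,k-2)=\frac{\varphi_k(z)L_k(z)}{e_{k-2}f_{k-2}e_kf_ke_{k+2}f_{k+2}} .
\end{gather*}
The linear dependence of $Y_{k-1},Y_k,Y_{k+1}$ reads
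\[
e_{k-2}F_k(z)\,y_{k-1}(z^*)+f_{k+2}F_{k-1}(z^*)\,y_{k+1}(z^*)=W_{k-1}\varphi_{k+1}(z^*)\,y_k(z).
\]
For even and odd $k$, and together with the evenness of $y_k$, these relations form the Lax pair. We use its compatibility in the following form.

\begin{proposition}\label{prop:M}
Let $U_k(z)=\varphi_k(z)\varphi_{k+1}(z^*)$. Then
\begin{equation}\label{M}
W_{k-2}f_kf_{k+2}F_{k-1}(z^*)F_{k+1}(z^*)+F_k(z)\bigl(W_ke_{k-2}e_kF_{k-2}(z)+L_k(z)F_{k-1}(z^*)\bigr)=W_{k-2}W_{k-1}W_kU_k(z).
\end{equation}
\end{proposition}

\begin{proof}
Any five vectors $a,b,c,d,e$ in the plane satisfy the Pl\"ucker relations
\[
(e,c)(b,a)+(e,a)(c,b)=(e,b)(c,a),\qquad (c,b)(e,d)+(e,b)(d,c)=(d,b)(e,c).
\]
Eliminating $(e,b)$ gives
\[
(c,a)(c,b)(e,d)+(e,c)(b,a)(d,c)+(e,a)(c,b)(d,c)=(c,a)(d,b)(e,c).
\]
Apply this to $Y_{k-2},\dots,Y_{k+2}$ and multiply by $e_{k-2}^2f_{k-2}e_k^3f_k^3e_{k+2}f_{k+2}^2/\varphi_k(z)$.
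\end{proof}

\section{Discrete Painlev\'e Equations}

In this section $p\neq0$.

\subsection{Reference example of $e$-$P(A_0^{(1)})$}

We use the factorized form of the elliptic Painlev\'e equation \cite{KNY,NTY}, as displayed in \cite[\S4]{Y}, in additive notation. Its parameters $\kappa,\tilde\kappa,v_1,\dots,v_8$ satisfy $2\kappa+2\tilde\kappa-\sum v_i=\delta$. They evolve by $(\kappa,\tilde\kappa)\mapsto(\kappa-\delta,\tilde\kappa+\delta)$, with the $v_i$ fixed. The unknown is a point
\[
(f,g)\in\mathbb P\Theta_2(\kappa)\times\mathbb P\Theta_2(\tilde\kappa)\simeq\mathbb P^1\times\mathbb P^1 .
\]
The equation requires that $f\overline f/\prod_i[z-v_i]$ take equal values at the two zeros of $g$, and that $g\underline g/\prod_i[z-v_i]$ take equal values at the two zeros of $f$. The eight base points are given by $f(v_i)=g(v_i)=0$.

With our parameters, $\sum v_i=4v+\delta$ and $\kappa_{2s}+\kappa_{2s+1}=2v+\delta$. Also $\kappa_{2s+2}=\kappa_{2s}-\delta$ and $\kappa_{2s+3}=\kappa_{2s+1}+\delta$. So \eqref{eP} is exactly this equation for $(f,g)=(G_{2s},G_{2s+1})$. The parameters are never generic, since $v_8-v_7=\delta$.

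\subsection{Matching the two dynamics}

\begin{theorem}\label{thm:gar}
Let $k_0\le k\le K-2$ and $\xi_{k-1}=\xi_k=\xi_{k+1}$. Let $\Pi(z)=\prod[z+c_j]$, the product being over $j\le k-2$ with $\xi_j\neq\xi_{j+1}$. Put
\[
\mathcal N(z)=[z-c_k][z-c_k+\delta]\,\Pi(z)^2G_{k-1}(z)G_{k+1}(z),\qquad \mathcal D(z)=\Pi(z)^2\prod_{i=1}^6[z-v_i].
\]
Then there is a constant $C\ne0$ such that $\mathcal N-C\mathcal D$ is divisible by the entire function $\Pi G_k$, and
\[
\mathcal N(-c_k)=C\,\frac{\tau_{k+3}\tau_k}{\tau_{k+2}\tau_{k+1}}\,\mathcal D(-c_k).
\]
\end{theorem}

Thus $E_k=\mathcal N/\mathcal D$ takes the same value at all zeros of $\Pi G_k$ outside the zeros of $\mathcal D$. This is a system of elliptic Garnier type; compare \cite{OR,Y}.

\begin{proof}
If $k$ is odd, substitute $z^*$ for $z$ in \eqref{M}. For both parities, $f_kf_{k+2}$ then becomes $[z-c_k][z-c_k+\delta]$, and $U_k$ becomes $-\prod_{i\le6}[z-v_i]$. The point $u_k$ corresponds to $-c_k$.

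By Proposition~\ref{prop:F}, $\Pi G_l$ is entire for $k-2\le l\le k+1$. By Lemma~\ref{lem:pos}, $W_{k-2}W_{k-1}W_k\ne0$. Multiplying \eqref{M} by $\Pi^2/W_{k-2}$ gives the divisibility, with $C=-W_{k-1}W_k$.

Now use \eqref{v1} for $F_{k-1}$ and \eqref{v2} for $F_{k+1}$. At $z=u_k$ they give
\[
\frac{f_kf_{k+2}F_{k-1}(z^*)F_{k+1}(z^*)}{U_k(z)}=[2u_k][2u_{k+1}][\delta]^2\,\sigma_{k-1}\sigma_k\,\tau_k\tau_{k+3}=W_{k-1}W_k\,\frac{\tau_{k+3}\tau_k}{\tau_{k+2}\tau_{k+1}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\xi\equiv1$, so that $\Pi=1$. By Proposition~\ref{prop:F}, $G_k$ is a nonzero element of $\Theta_2(\kappa_k)$. Theorem~\ref{thm:gar} gives $\mathcal N=C\mathcal D$ at $\lambda_k$ and at $\lambda_k'$. This proves (ii), because the normalizing constants cancel in the ratio of the $D$'s.

It also gives $\mathcal N(\lambda_k)\mathcal D(\lambda_k')=\mathcal N(\lambda'_k)\mathcal D(\lambda_k)$. We have
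\[
[\lambda_k-c_k][\lambda_k-c_k+\delta]=[\lambda_k'-v_7][\lambda_k'-v_8],
\]
and the same with $\lambda_k$ and $\lambda_k'$ exchanged. This proves (i). Part (iii) is in Section~\ref{sec:init}, and the final assertion is the next proposition.
\end{proof}

\subsection{Absence of singularities}

Write $x\sim y$ if $x/y>0$. Call a family of nonzero numbers \emph{aligned} if any two of them are related in this way.

\begin{proposition}\label{prop:reg}
Let $\xi\equiv1$. Suppose that $w_{j+2}\sim w_j$ for all $j$, that $a_i+b_{i'}-\eta\notin\Omega$ for all $i,i'$, and that each of the following families is aligned:
\[
\{[2u_j]\}_{0\le j\le K},\qquad \{[j\delta]\}_{1\le j\le K/2},\qquad \{[u_j+c]\}_{-1\le j<K,\ j\equiv\epsilon},\qquad \{[u_j-c]\}_{0\le j\le K,\ j\equiv\epsilon}.
\]
Here $c$ is any of $a_1,a_2$ (with $\epsilon=0$) or $b_0,b_1,b_2$ (with $\epsilon=1$). Then, for $2N\le k\le K-2$, $G_k(v_i)\ne0$ for all $i$, and $G_{k\pm1}$ do not vanish at $\lambda_k,\lambda_k'$. Equation \eqref{eP} determines $G_{k+1}$ up to a scalar; if $\lambda_k-\lambda_k'\in\Omega$, it is to be read as $E_k'(\lambda_k)=0$.
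\end{proposition}

\begin{proof}
The points $v_7,v_8$ are the reflections of $c_k,c_k-\delta$ under $z\mapsto\kappa_k-z$. So $G_k(v_7)G_k(v_8)\ne0$ by \eqref{v2} and \eqref{v1}.

The points $v_1,\dots,v_6$ correspond to the zeros of $U_k$. Let $c$ be a parameter of $\varphi_l$, where $\{l,l'\}=\{k,k+1\}$. If $c$ is one of the five parameters other than $a_0$, the value of $F_k$ at the corresponding zero is
\[
\pm[u_l\pm c]\;y_l(c)\;\varphi_{l'}(c-\eta)\,\hat y_{l'}(c-\eta).
\]
The numbers $\br{u_i,u_j}$ with $i>j$, $i\equiv j$, are all $\sim\vartheta:=[2u_0][\delta]$. The family $\br{c,u_j}$, $j\equiv l$, is aligned, and so is $\br{c-\eta,u_j}=[u_{j-1}+c][c-u_{j+1}]$, $j\equiv l'$. Hence $y_l(c)$ and $\hat y_{l'}(c-\eta)$ are nonempty sums of aligned terms. Also $\varphi_{l'}(c-\eta)\neq0$ by the hypothesis on $a_i+b_{i'}$. So the value is nonzero.

For the parameter $a_0=u_0$, the zero of $\varphi_0$ meets a pole of $\hat y_l$. By \eqref{res}, the last two factors above are then replaced by
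\[
\varphi_1(u_{-1})\,\hat y_{l'}(u_{-1})+\varphi_0'(-u_0)\br{u_{l'},u_{-1}}\,y_{l'}(u_{-1}).
\]
The factor $y_l(u_0)$ is nonzero as before, since $l\ge 2N$. For odd $j\geq1$ we have $\br{u_j,u_{-1}}\sim\vartheta$, so counting factors gives $\hat y_{l'}(u_{-1})/y_{l'}(u_{-1})\sim-w_1$. Further, $\varphi_1(u_{-1})\sim\varphi_1(u_1)$ and $\varphi_0(-u_2)\sim-[\delta]\varphi_0'(-u_0)$. So the ratio of the two summands is
\[
\sim-\frac{w_1\varphi_1(u_{-1})}{\vartheta\,\varphi_0'(-u_0)}\sim\frac{r_1\varphi_1(u_1)}{\varphi_0(-u_2)}=r_2\sim\frac{w_2}{w_0}>0,
\]
and their sum is nonzero.

It follows that $\mathcal N=C\mathcal D\neq0$ at $\lambda_k$ and $\lambda_k'$. Equation \eqref{eP} therefore prescribes the ratio of the values of $G_{k+1}$ at these points, or its logarithmic derivative in the confluent case. This determines $G_{k+1}$ up to a scalar. Indeed, $\kappa_{k+1}-\kappa_k=\pm2u_{k+1}\notin\Omega$, so no nonzero element of $\Theta_2(\kappa_{k+1})$ is divisible by $G_k$.
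\end{proof}

\section{Degeneration to the $q$-Racah and Racah cases}

Let $[z]=\sinh z$ or $[z]=z$. Then $\Theta_2(\kappa)$ is spanned by $1$ and $e^{2z}+e^{2\kappa-2z}$, or by $1$ and $z^2-\kappa z$, respectively. The proofs of \eqref{eP} and \eqref{gap} are unchanged whenever $G_{k-1},G_k,G_{k+1}$ are nonconstant. This gives the trigonometric and rational equations of type $E_8^{(1)}$.

Now let $a_2\to+\infty$ and $b_2\to-\infty$, with $a_2+b_2$ fixed. Divide $\varphi_0$ by $[a_2]$ and $\varphi_1$ by $[b_2]$; this only rescales the odd weights. The even ensemble tends to \eqref{ens} with four unconstrained parameters $(\alpha_0,\dots,\alpha_3)=(a_0,a_1,b_0+\eta,b_1+\eta)$.

For $[z]=z$ this is the Racah ensemble. For $[z]=\sinh z$ it is the $q$-Racah ensemble of \cite{DK}. Its parameters $\hat\alpha,\hat\beta,\hat\gamma,\hat\delta$ are given by $e^{4\alpha_0}=\hat\gamma\hat\delta q$ and
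\[
\{e^{2\alpha_0+2\alpha_i}\}_{i=1}^3=\{\hat\gamma q,\ \hat\alpha q,\ \hat\beta\hat\delta q\}.
\]
We impose Assumption~\ref{ass} on the limiting weights.

Since $\kappa_k\to-\infty$, the limit of $G_k$ is an affine function of $e^{2z}$ or of $z$. Let $\lambda_k$ be its zero, when it has one. Put
\[
(\nu_1,\dots,\nu_8)=\bigl(-a_0,\,-a_1,\,b_0-\eta,\,b_1-\eta,\ 0,\ \delta,\ a_0+a_1+N\delta,\ (1-N)\delta-b_0-b_1\bigr).
\]

\begin{corollary}
Let $2N\le k\le K-2$, and suppose that $\lambda_{k-1},\lambda_k,\lambda_{k+1}$ exist. Then, with denominators cleared,
\begin{equation}\label{E7}
\prod_{l=k\pm1}\frac{[\lambda_k-\lambda_l+c_l-c_k]}{[\lambda_k-\lambda_l]}=\prod_{i=1}^4\frac{[\lambda_k-c_k+\nu_{i+4}]}{[\lambda_k-\nu_i]},
\end{equation}
and \eqref{gap} holds with
\[
E_k(z)=\frac{[z-c_k][z-c_k+\delta][z-\lambda_{k-1}][z-\lambda_{k+1}]}{\prod_{i=1}^4[z-\nu_i]} .
\]
The initial value is $\lambda_{2N-1}=-a_1$.
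\end{corollary}

\begin{proof}
Before the limit, $G_l$ has a zero that converges to $\lambda_l$. Four of the $v_i$ are $\nu_1,\dots,\nu_4$, and the other four are $v+\nu_5,\dots,v+\nu_8$. The bounded factors in \eqref{eP} give \eqref{E7}.

For $[z]=z$, the ratio of the unbounded factors on each side of \eqref{eP} tends to $1$. For $[z]=\sinh z$, it tends to $e^{2\kappa_k-\kappa_{k-1}-\kappa_{k+1}}$ on the left and to $e^{4\kappa_k-\sum v_i}$ on the right. These are equal, because $\sum v_i=2\kappa_k+\kappa_{k-1}+\kappa_{k+1}$.

In $E_k$, the two unbounded factors of the numerator cancel those of the denominator, up to a constant.
\end{proof}

For $[z]=\sinh z$, put $f=e^{2\lambda_{2s}}$ and $g=e^{-2\lambda_{2s+1}}$. Then \eqref{E7} is the $q$-P$(E_7^{(1)}/A_1^{(1)})$ equation in the form used in \cite{DK} and \cite[(8.7)]{KNY}. Its parameters $\kappa_1,\kappa_2,\nu_i$ are our $e^{2c_{2s}},e^{2c_{2s+1}},e^{2\nu_i}$. So the $q$-Racah gap probabilities also obey a closed product formula. For $[z]=z$ we get the additive equation of type $E_7^{(1)}$; we claim no priority in this case (see \cite{Se}).

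The identities of Section 2 pass to both limits. Hence Theorem~\ref{thm:alg} holds there as well, including at steps where some $\lambda_k$ does not exist.

\section{Algorithm for Computing Gap Probabilities}

Let $\rho_k=w_ky_k(u_k)/\tau_k$. The state at time $k\ge k_0$ is
\[
(F_{k-2},F_{k-1},F_k;\ \tau_k,\tau_{k+1},\rho_k,W_{k-2},W_{k-1}).
\]
At $k=k_0$ it is computed from the definitions. To study one slice, take $\xi_{2x+1}=\xi_{2x}$; then the initial sums have at most $N$ nonzero terms.

For $k_0\le k\le K-2$, one step is as follows. First compute
\begin{gather}
\tau_{k+2}=\tau_k(1+\xi_k\rho_k),\qquad \rho_{k+1}=\rho_k+\frac{r_{k+1}F_k(u_k)}{\varphi_k(u_k)\,\tau_k\tau_{k+1}},\label{s1}\\
W_k=\frac{[2u_{k+1}]\,\tau_{k+2}\,F_k(-u_{k+2})}{\varphi_{k+1}(u_{k+1})\,\tau_{k+1}},\qquad
Q_k(z)=\frac{W_{k-2}W_{k-1}U_k(z)-e_{k-2}e_kF_{k-2}(z)F_k(z)}{F_{k-1}(z^*)} .\label{s2}
\end{gather}
Next find $L_k\in V_1$ from its two values
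\begin{equation}\label{s3}
L_k(u_k)=-\frac{\xi_kw_kW_{k-2}W_k}{\tau_k\tau_{k+2}},\qquad L_k(u_{k+2})=\frac{W_kQ_k(-u_{k+2})}{F_k(-u_{k+2})} .
\end{equation}
Finally set
\begin{equation}\label{s4}
F_{k+1}(z^*)=\frac{W_kQ_k(z)-L_k(z)F_k(z)}{W_{k-2}\,[z+u_k][z+u_{k+2}]} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The hypothesis gives $k_0\le K-1$. Formulas \eqref{s1} are \eqref{basic} and \eqref{v3}. The formula for $W_k$ follows from \eqref{v1}. Since $F_{k-1}\not\equiv0$, the meromorphic function $Q_k$ is defined, and \eqref{s4} is a rearrangement of \eqref{M}.

The first value in \eqref{s3} comes from Lemma~\ref{lem:same}. For the second, note that $F_k(z)$ and $F_{k+1}(z^*)$ are regular at $z=-u_{k+2}$. By \eqref{s4}, $Q_k$ is regular there and $W_kQ_k-L_kF_k$ vanishes there. The two values determine the even function $L_k$, because $\br{u_{k+2},u_k}\ne0$.

The numbers by which we divide are $\tau_k,\tau_{k+1},\tau_{k+2}$, $W_{k-2}$, $F_k(-u_{k+2})$, and factors from \eqref{pearson}. They are nonzero by Lemma~\ref{lem:pos}, formula \eqref{v1} and Assumption~\ref{ass}. The bound on dimensions follows from Proposition~\ref{prop:F}.

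After the last step, apply \eqref{s1} for $k=K-1$, and its first formula for $k=K$. This yields $\tau_{K+1}$ and $\tau_{K+2}$. Dividing them by their values for $\xi\equiv1$ gives the two expectations.
\end{proof}

\section{The Tracy--Widom Limit}

We now work in the setting of Theorem~\ref{thm:TW}, with $\delta$ small. Put $c=\alpha_5$ and $\Psi_\delta(z)=\prod_i[z+\alpha_i]$. By \eqref{real}, the numbers $\Psi_\delta(z_x)$ for $x<M$ and $\Psi_\delta(-z_x)$ for $x>0$ all have one sign. So we may take $w>0$. The ensemble is determinantal, and its kernel is the orthogonal projection $P$ of $\ell^2(w)$ onto $V_{N-1}$.

\subsection{The kernel as a spectral projection}

Define $(Hf)(z)=A(z)f(z+\delta)+A(-z)f(z-\delta)+B(z)f(z)$, where
\[
A(z)=\frac{\Psi_\delta(z)[z-c][z+c+\delta]}{[2z][2z+\delta]},\qquad B(z)=-\frac{\br{z,c}\,R_\delta(z)}{[2z+\delta][2z-\delta]} .
\]
Here $R_\delta\in V_3$ is fixed by the four conditions
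\begin{equation}\label{Rd}
R_\delta(z)=m_\omega\Psi_\delta(z)\,\frac{[2z-\delta][z+c+\delta]}{[2z][z+c]}\qquad\text{at } z=\omega-\eta,
\end{equation}
with $m_\omega=1$ for $\omega=0,\frac{\pi i}2$ and $m_\omega=e^{-2(N-1)\delta}$ for $\omega=\frac\varpi2,\frac{\varpi+\pi i}2$.

The four half-periods are distinct modulo $\Omega$ and sign, so this interpolation problem is nondegenerate uniformly in $\delta$. Since $[2\bar\alpha_5]\ne0$, we get $R_\delta=R+O(\delta)$.

The function $A(z_x)$ has one sign for $0\le x<M$. Multiplying $H$ by $\pm1$, we make this sign positive.

\begin{proposition}
The operator $H$ acts on the nodes as a real Jacobi matrix, self-adjoint in $\ell^2(w)$, and $P=\mathbf 1(H\ge0)$.
\end{proposition}

\begin{proof}
Let $f\in V_{N-1}$. The condition on $\sum\alpha_i$ shows that $Hf$ has type $(2N-2,0)$, and $Hf$ is even. An even function of this type has even order at each half-period, so the simple poles coming from $[2z]$ cancel.

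At $z=\omega-\eta$ we have $z+\delta=-z+2\omega$, so $f(z+\delta)=m_\omega f(z)$ by \eqref{qp}. Thus \eqref{Rd} says exactly that the poles coming from $[2z+\delta]$ cancel. Those coming from $[2z-\delta]$ then cancel by evenness. Hence $H$ preserves $V_{N-1}$. This property determines $R_\delta$ and is invariant under complex conjugation, so $R_\delta$ and $R$ are real on $\mathbb R$.

We have $A(-z_0)=A(z_M)=0$, and \eqref{ens} gives $w(x)A(z_x)=w(x+1)A(-z_{x+1})$. So $H$ is a self-adjoint Jacobi matrix with positive off-diagonal entries. By the oscillation theorem \cite{GK}, its eigenvalues are simple, and the eigenvector of the $j$th largest one has exactly $j-1$ sign changes.

A nonzero element of $V_{N-1}$ has $2N-2$ zeros modulo $\Omega$, symmetric under $z\mapsto-z$. It therefore has at most $N-1$ zeros in $[z_0,z_M]$. Hence the invariant subspace $V_{N-1}$ is spanned by the top $N$ eigenvectors.

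It remains to show that the $N$th eigenvalue is $0$. Since $A(c)=A(-c)=B(c)=0$, we have $HV_{N-1}\subset\br{z,c}V_{N-2}$. Take a real $f_0\neq0$ in $V_{N-1}$ orthogonal to $\br{z,c}V_{N-2}$. By self-adjointness, $Hf_0=0$.

Suppose that $f_0$ had only $d\le N-2$ sign changes on the nodes, and mark them by points $\zeta_1,\dots,\zeta_d$ lying between nodes. Then $f_0\cdot\br{z,c}^{N-1-d}\prod_i\br{z,\zeta_i}$ would have one sign on the nodes, contradicting orthogonality. So $f_0$ has $N-1$ sign changes and is the $N$th eigenvector.
\end{proof}

\subsection{The edge}

Write $H$ in the orthonormal basis of $\ell^2(w)$. Its off-diagonal entries $\mathsf a_x$ and diagonal entries $\mathsf b_x$ satisfy, uniformly in $x$,
\begin{equation}\label{sym}
\mathsf a_x^2=g(z_x)^2+O(\delta),\qquad \mathsf b_x=-2(g\chi)(z_x)+O(\delta),\qquad g(z)=\frac{|\br{z,\bar\alpha_5}|\sqrt{\Psi(z)\Psi(-z)}}{[2z]^2} .
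\end{equation}
Both $g^2$ and $g\chi$ are analytic near $J$. From now on we assume that $\chi\to+\infty$ at the top of $J$.

\begin{lemma}
The equation $\chi=1$ has a largest solution $z_*$ inside $J$, and $\chi'(z_*)>0$.
\end{lemma}

\begin{proof}
By \eqref{qp}, $\Psi(-\omega)$ equals $\Psi(\omega)$ for $\omega=0,\frac{\pi i}2$, and $e^{-4n}\Psi(\omega)$ at the other two half-periods. So $R(z)^2-4\Psi(z)\Psi(-z)$ vanishes at all four. It therefore equals $[2z]^2Q(z)$ with $Q\in V_2$. Also $Q\not\equiv0$, because $R(-\bar\alpha_1)\ne0$. Thus $\chi^2-1$ has at most two zeros inside $J$, counted with multiplicity.

Suppose that $\chi\ge1$ everywhere. Delete the nodes within distance $\varepsilon$ of these zeros and of the ends of $J$. By \eqref{sym} and diagonal dominance, the remaining principal submatrix of $H$ is negative definite for small $\delta$. Hence $H$ has $O(\varepsilon/\delta)$ nonnegative eigenvalues. But it has $N$ of them, and $N\delta\to n>0$. This is a contradiction for small $\varepsilon$.

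So $\chi-1$ changes sign, and $z_*$ exists. If $z_*$ were a double zero, it would be the only zero, and there would be no sign change. Hence $\chi'(z_*)>0$.
\end{proof}

\subsection{Convergence of the gap probabilities}

\begin{proof}[Proof of Theorem~\ref{thm:TW}]
Put
\[
h=(2\chi'(z_*)\delta)^{1/3},\qquad t_x=h(z_x-z_*)/\delta,\qquad \mathcal H=-H/(g(z_*)h^2).
\]
Then $P=\mathbf 1(\mathcal H\le0)$. Write $\mathcal H=\mathcal K+\mathcal V$, where $\mathcal V$ is diagonal and $\mathcal K$ has the quadratic form
\[
\mathcal K[f]=h^{-2}\sum_x\gamma_x|f_{x+1}-f_x|^2,\qquad \gamma_x=\mathsf a_x/g(z_*).
\]
Thus $\mathcal V_x=-(\mathsf b_x+\mathsf a_x+\mathsf a_{x-1})/(g(z_*)h^2)$. Below, $C$ and $\varepsilon$ are positive constants that do not depend on $\delta$.

We use \eqref{sym}, together with $\chi'(z_*)>0$ and the positivity of $g\chi-g$ on the part of $J$ above $z_*$, including its top. They give:
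\begin{itemize}
\item for bounded $t_x$: $\gamma_x=1+O(h^2)$, $\gamma_x-\gamma_{x-1}=O(h^3)$ and $\mathcal V_x=t_x+O(h)$;
\item $\gamma_x\le C$ for all $x$, and $\gamma_x\ge\frac12$ for $|t_x|\le\varepsilon h^{-2}$;
\item $\mathcal V_x\ge\varepsilon t_x$ for $t_x\ge C$, and $\mathcal V_x\ge-C(1+|t_x|)$ for all $x$.
\end{itemize}
Embed $\ell^2$ isometrically in $L^2(\mathbb R)$ as step functions on the cells $[t_x,t_x+h)$. Extend $\mathcal H$ and $P$ by zero.

\emph{Step 1: strong convergence.} Apply $\mathcal H$ to the step approximation of $f\in C_c^\infty(\mathbb R)$. The result converges to $-f''+tf$. The space $C_c^\infty$ is a core for the Airy operator $-\partial^2+t$, so $\mathcal H$ converges to it in the strong resolvent sense \cite[\S VIII.7]{RS}.

The Airy operator has no eigenvalues, and $\mathbf 1(\mathcal H<0)\le P\le\mathbf 1(\mathcal H\le0)$ after the extension. Therefore $P$ converges strongly to $P_{\mathrm{Ai}}=\mathbf 1(-\partial^2+t\le0)$, whose kernel is the Airy kernel.

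\emph{Step 2: an energy bound.} Fix $s$; constants may now depend on it. Let $\phi_x=\exp\min(t_x-s+1,0)$. If $\psi$ is a real eigenvector of $\mathcal H$ with eigenvalue $\lambda\le0$, then
\[
(\phi\psi,\mathcal H\phi\psi)=\lambda\|\phi\psi\|^2+h^{-2}\sum_x\gamma_x(\phi_{x+1}-\phi_x)^2\psi_x\psi_{x+1}\le C\|\phi\psi\|^2 .
\]
Sum over the $N$ such eigenvectors and put $\Gamma=\phi P\phi$. The bounds on $\mathcal V$ give, after adjusting the constants,
\begin{equation}\label{en}
\tr\Gamma\bigl(\tfrac12\mathcal K+\varepsilon|t|\bigr)\le\tr\Gamma\bigl(\mathcal W-\tfrac12\mathcal K\bigr),\qquad \mathcal W=C(1+|t|)\mathbf 1_{t\le C}.
\end{equation}

To bound the right side, group the nodes into blocks $t_x\in[j,j+1)$, and drop from $\mathcal K$ the bonds between different blocks. Blocks with $j>C$ contribute at most $0$. On any other block, the compression of $\Gamma$ has norm at most $\max\phi^2\le Ce^{2\min(j,0)}$. We claim that the positive part of $\mathcal W-\frac12\mathcal K$ on the block has trace at most $C(1+|j|)^{3/2}$.

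If $|j|+1\le\varepsilon h^{-2}$, then $\mathcal K$ dominates half the discrete Neumann Laplacian of the block. Its eigenvalues are at least $\varepsilon i^2$, $i=0,1,\dots$, and the claim follows. Otherwise the block has at most $C(1+|j|)^{1/2}$ nodes, and the claim is trivial. Summing over $j$ shows that the left side of \eqref{en} is bounded uniformly in $\delta$.

\emph{Step 3: trace norm convergence.} For a large integer $\ell$, let $\Pi_\ell$ be the orthogonal projection onto functions that are supported in $[s,s+\ell]$ and constant on its $\ell^2$ equal subintervals. We have $\phi=1$ for $t\geq s-1$. Apply the discrete Poincar\'e inequality on $[s,s+\ell]$, and use the weight $|t|$ beyond $s+\ell$. With Step 2 this gives
\[
\limsup_{\delta\to0}\,\bigl\|(\mathbf 1_{[s,\infty)}-\Pi_\ell)P\bigr\|_{\mathrm{HS}}^2\le C/\ell .
\]
By Fatou's lemma the same bound holds for $P_{\mathrm{Ai}}$. Since $\Pi_\ell$ has finite rank, Step 1 shows that $\Pi_\ell P\to\Pi_\ell P_{\mathrm{Ai}}$ in Hilbert--Schmidt norm. Hence $\mathbf 1_{[s,\infty)}P$ converges in that norm, and $\mathbf 1_{[s,\infty)}P\mathbf 1_{[s,\infty)}$ converges in trace norm. Consequently
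\[
\det\bigl(1-\mathbf 1_{[s,\infty)}P\mathbf 1_{[s,\infty)}\bigr)\longrightarrow F_{\mathrm{GUE}}(s).
\]
When $s$ is an endpoint of a cell, the determinant is the probability that no particle has $t_x\ge s$. The determinant is monotone in $s$ and $F_{\mathrm{GUE}}$ is continuous, so the first assertion follows.

The holes form a determinantal process with kernel $1-P=\mathbf 1(H<0)$. Conjugating $-H$ by $(-1)^x$ restores positive off-diagonal entries and replaces $\chi$ by $-\chi$ in \eqref{sym}. The number of holes is asymptotic to $(|J|-n)/\delta$, with $|J|-n>0$. So the lemma and Steps 1--3 apply to the holes without change.
\end{proof}

\end{document}
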